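# A short proof of the Tracy–Widom limit for complex sample covariance matrices with general covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $n\times p$ matrix with independent complex normal rows of covariance $\Sigma_p$. El Karoui proved that, for a large class of covariances, the recentered and rescaled largest eigenvalue of $X^*X$ converges to the Tracy–Widom law, with an error of order $n^{-1/3}$ that decays exponentially in the right tail. We give a short proof of this theorem. It rests on one algebraic identity and one estimate, valid along the whole of a contour that does not depend on $n$, $p$ or $\Sigma_p$. The resulting bound is explicit and involves the model through a single number. A brief additional argument improves the rate to $n^{-2/3}$.

## 1. Introduction

The largest eigenvalue of a sample covariance matrix is a basic statistic in multivariate analysis. When the numbers of observations and of variables are both large and the population covariance is the identity, it has Tracy–Widom fluctuations [9, 11]. For complex normal data with arbitrary covariance, Baik, Ben Arous and Péché [2] expressed its distribution as a Fredholm determinant, and they used this formula to study finite-rank perturbations of the identity.

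El Karoui [6] extracted from the same formula a Tracy–Widom limit for general covariances. His proof builds two piecewise contours adapted to the population spectrum, checks a descent property piece by piece, and estimates each integral separately near and away from a saddle point. Onatski [14] extended that argument to $n<p$. Hachem, Hardy and Najim [7] treated all regular edges of the spectrum, obtaining their contours from the maximum principle for subharmonic functions. Real and non-Gaussian data have been handled through local laws [12, 13].

We show here that El Karoui's theorem needs no model-dependent contour and no localization at the saddle point. Moreover, a symmetry reduces its two contour integrals to one.

The earlier work closest to our method is that of Johansson [10] on last-passage percolation with rates $i^\alpha+j^\alpha$. He integrates canonical products along the rays of angle $\pm\pi/4$ and uses the monotonicity of each factor on those rays. The same rays appear in [1, 3], and the idea of using them is not ours. Our contribution is to write the logarithmic derivative of the integrand as a weighted average, identity (9) below, and to draw from it a global error bound that is uniform over population spectra. The passage from that bound to determinants is standard and follows [2, 6].

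We now fix notation. Let $n\ge p$, and let $\Sigma_p$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_p>0$. The rows of the $n\times p$ matrix $X$ are i.i.d. $\mathcal N_{\mathbb C}(0,\Sigma_p)$, and $l_1$ is the largest eigenvalue of $X^*X$. Define $c\in(0,1/\lambda_1)$ by

$$\sum_{k=1}^p\rho_k^2=n,\qquad\text{where }\rho_k=\frac{\lambda_kc}{1-\lambda_kc}.\tag{1}$$

The sum increases from $0$ to $\infty$ as $c$ crosses this interval, so $c$ exists and is unique. The centering and scaling of [6] are

$$\mu=\frac1c\Big(1+\frac1n\sum_k\rho_k\Big),\qquad \sigma^3=\frac1{c^3}\Big(1+\frac1n\sum_k\rho_k^3\Big).\tag{2}$$

Put $F_{n,p}(s)=P(l_1\le n\mu+\sigma n^{1/3}s)$. Let $F_0$ be the distribution function of $\mathrm{TW}_2$, the Tracy–Widom law of the Gaussian unitary ensemble.

**Theorem 1** (El Karoui [6]). *Let $n\to\infty$ along a sequence of models in which $n/p\ge1$ is bounded, $\limsup\lambda_1<\infty$, $\liminf\lambda_p>0$ and $\limsup\lambda_1c<1$. Then*

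$$\frac{l_1-n\mu}{\sigma n^{1/3}}\Longrightarrow\mathrm{TW}_2.$$

*Moreover, there are $\varepsilon>0$ and a continuous nonincreasing function $\widetilde C$ with the following property. For each $s_0$ there is $N_0$ such that*

$$|F_{n,p}(s)-F_0(s)|\le\frac{\widetilde C(s_0)e^{-\varepsilon s/2}}{n^{1/3}}\qquad\text{for }s\ge s_0,\ n\ge N_0.$$

We obtain this from a finite-sample inequality. Set

$$\tau=\Big(n+\sum_k\rho_k^3\Big)^{1/3},\qquad\delta=\frac{\rho_1}{\tau}.$$

**Theorem 2.** *For $s_0\in\mathbb R$, let $r=\max(6,-s_0)$ and $C(s_0)=\exp(1+4r^2+e^{4r^2+2r})$. Every model with $\delta\le1/r$ satisfies*

$$|F_{n,p}(s)-F_0(s)|\le C(s_0)\,\delta\,e^{-2s}\qquad\text{for }s\ge s_0.$$

*Proof of Theorem 1 from Theorem 2.* Since $\limsup\lambda_1c<1$, the number $\rho_1$ is bounded along the sequence, say by $\kappa$. As $\tau\ge n^{1/3}$, we get $\delta\le\kappa n^{-1/3}$. Take $\varepsilon=4$, $\widetilde C=\kappa C$ and $N_0\ge(\kappa r)^3$. The choice $s_0=s$ gives weak convergence. $\square$

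Theorem 2 is proved in Sections 2 and 3. Section 4, which is not needed for Theorem 1, gives the following refinement.

**Theorem 3.** *Under the hypothesis of Theorem 2,*

$$|F_{n,p}(s)-F_0(s)|\le3C(s_0)\,\delta^2e^{-2s}\qquad\text{for }s\ge s_0.$$

*In particular, Theorem 1 holds with $n^{2/3}$ in place of $n^{1/3}$ in the error bound.*

## 2. Framework

For a function $f$ and a real number $s$, write $[f]_s$ for the operator on $L^2(0,\infty)$ with kernel $f(s+x+x')$. We use $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Three standard facts will be needed. The first is the formula of Tracy and Widom [16],

$$F_0(s)=\det\big(I-[\mathrm{Ai}]_s^2\big).\tag{3}$$

The other two [15, Chapters 2 and 3] are the inequality $\|PQ\|_1\le\|P\|_2\|Q\|_2$ and, for trace class $K$ and $K'$, the bound

$$|\det(I-K)-\det(I-K')|\le\|K-K'\|_1\,e^{1+\|K\|_1+\|K'\|_1}.\tag{4}$$

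### 2.1. The finite-dimensional formula

Like [6], we start from the exact identity of [2, Proposition 2.1 and (82)–(85)], where Johansson is also credited. It involves no asymptotics, and its short proof is included in the Appendix.

**Proposition 1.** *Let $R(z)=z^n\prod_{k=1}^p(1-\lambda_kz)^{-1}$ and $0<q<1/\lambda_1$. Define*

$$H(x)=-\sum_z\operatorname{Res}\big[e^{-x(z-q)}R(z)\big],\qquad J(x)=\operatorname*{Res}_{z=0}\big[e^{x(z-q)}/R(z)\big],$$

*where the sum runs over the poles of $R$. Then $P(l_1\le y)=\det(I-[H]_y[J]_y)$ for every $y>0$.*

Both $H$ and $J$ decay exponentially at $+\infty$, so the two operators are Hilbert–Schmidt.

### 2.2. Recentering and rescaling

We encode the model in the vector

$$b=\tau^{-1}(\rho_1,\dots,\rho_p,\underbrace{-1,\dots,-1}_{n}).$$

By (1) and $n\ge p$, we have $\rho_1\ge1$. Hence (1) and the definition of $\tau$ give

$$\sum_jb_j|b_j|=0,\qquad\sum_j|b_j|^3=1,\qquad\max_j|b_j|=\delta.\tag{5}$$

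Let $m=\sum_j|b_j|$, and define

$$G_b(u)=e^{-mu}\prod_j(1-b_ju)^{-\operatorname{sgn}b_j},\qquad A_b(x)=-\sum_u\operatorname{Res}\big[e^{-xu}G_b(u)\big].\tag{6}$$

The poles of $G_b$ are the points $1/b_j$ with $b_j>0$. The same definitions apply to $-b$, and $1/G_b(u)=G_{-b}(-u)$.

Put $\theta=\sigma n^{1/3}$. By (2), $\theta=\tau/c$ and $n\mu=m\theta$. Under the substitution $z=c+u/\theta$,

$$z=c(1+u/\tau),\qquad1-\lambda_kz=(1-\lambda_kc)(1-\rho_ku/\tau),$$

and therefore

$$e^{-(n\mu+\theta x)(z-c)}R(z)=R(c)\,e^{-xu}G_b(u).$$

Take $q=c$ in Proposition 1. Computing the residues in the variable $u$ for $H$, and in the variable $-u$ for $J$, we find

$$\theta H(n\mu+\theta x)=R(c)A_b(x),\qquad\theta J(n\mu+\theta x)=R(c)^{-1}A_{-b}(x).\tag{7}$$

The constants $R(c)^{\pm1}$ cancel in the product of the two operators. Dilating $L^2(0,\infty)$ by $\theta$ then gives

$$F_{n,p}(s)=\det\big(I-[A_b]_s[A_{-b}]_s\big)\qquad\text{for }s>-m.\tag{8}$$

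In view of (3), it remains to compare $A_b$ and $A_{-b}$ with the Airy function.

## 3. Proof of the main result

Fix $s_0$, let $r=\max(6,-s_0)$, and assume $\delta\le1/r$. By (5), $m\ge\delta^{-2}\ge r^2>r$, so (8) holds for all $s\ge s_0$. Sections 3.1–3.3 use nothing about $b$ except (5). They therefore apply equally to $-b$.

### 3.1. The logarithmic derivative

Since $\sum_jb_j|b_j|=0$,

$$\frac{G_b'(u)}{G_b(u)}=\sum_j|b_j|\Big(\frac1{1-b_ju}-1\Big)=\sum_j|b_j|\Big(b_ju+\frac{b_j^2u^2}{1-b_ju}\Big)=u^2\sum_j\frac{|b_j|^3}{1-b_ju}.\tag{9}$$

The weights $|b_j|^3$ sum to $1$. Thus (9) is an average of perturbations of $u^2$, which is the logarithmic derivative of the Airy integrand $e^{u^3/3}$.

### 3.2. The estimate on $\Gamma$

Let

$$\Gamma=\{u:\Re u=\max(1,|\Im u|)\},$$

oriented upward. It consists of the segment from $1-i$ to $1+i$ and the two rays $t(1\pm i)$, $t\ge1$. On $\Gamma$ we always write $t=\Re u$, so that $t\ge1$ and $|u|\le\sqrt2\,t$.

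**Lemma 1.** *For all $u\in\Gamma$,*

$$\max\big(|G_b(u)|,|e^{u^3/3}|\big)\le e^{2r(r-t)},\qquad\big|G_b(u)-e^{u^3/3}\big|\le2\delta t^4e^{2r(r-t)}.$$

*Proof.* For $v$ on the segment $[0,u]$, we have $|1-b_jv|\ge1/2$. Indeed, if $u$ is on one of the rays, then $b_jv$ lies on a line $(1\pm i)\mathbb R$, whose distance from $1$ is $1/\sqrt2$. Otherwise $\Re(1-b_jv)\ge1-\delta$.

We may therefore integrate (9) along $[0,u]$. As $G_b(0)=1$, this gives $G_b(u)=e^{u^3/3+E_b(u)}$, where

$$E_b(u)=\int_0^uv^3\sum_j\frac{|b_j|^3\,b_j}{1-b_jv}\,dv,\qquad|E_b(u)|\le\frac{\delta|u|^4}{2}\le2\delta t^4.\tag{10}$$

The second assertion now follows from the first, because $|e^\alpha-e^\beta|\le|\alpha-\beta|\max(|e^\alpha|,|e^\beta|)$.

We turn to the first assertion. On the vertical segment, $|u^3/3|+|E_b(u)|<2\le2r(r-1)$, which suffices. By conjugation symmetry, it remains to consider $u=t(1+i)$, where we allow all $t\ge0$. Here $u^2=2it^2$ and $(1+i)(1-b_j\bar u)=1+i-2b_jt$. So (9) gives

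$$\frac{d}{dt}\log|G_b(u)|=\sum_j|b_j|^3\,\frac{\Re\big[2it^2(1+i-2b_jt)\big]}{|1-b_ju|^2}=-\sum_j|b_j|^3\,\frac{2t^2}{|1-b_ju|^2}.\tag{11}$$

This derivative is never positive. For $t\ge r$ we have

$$|1-b_ju|^2\le(1+\sqrt2\,t/r)^2\le6t^2/r^2,$$

so the derivative is at most $-r^2/3\le-2r$. Since $G_b(0)=1$, it follows that $\log|G_b(u)|\le2r(r-t)$ for all $t\ge0$.

The function $\log|e^{u^3/3}|=-2t^3/3$ also vanishes at $0$, decreases, and has derivative at most $-2r$ for $t\ge r$. It therefore obeys the same bound. $\square$

### 3.3. Study of $A_b$

**Proposition 2.** *For all $x\ge-r$,*

$$\max\big(|A_b(x)|,|\mathrm{Ai}(x)|\big)\le e^{2r^2-x},\qquad|A_b(x)-\mathrm{Ai}(x)|\le\delta\,e^{2r^2-x}.$$

*Proof.* We first note that

$$A_b(x)=\frac1{2\pi i}\int_\Gamma e^{-xu}G_b(u)\,du,\qquad\mathrm{Ai}(x)=\frac1{2\pi i}\int_\Gamma e^{-xu}e^{u^3/3}\,du.\tag{12}$$

The first integrand is a rational function times $e^{-(x+m)u}$, with $x+m>0$, and its poles lie in $[r,\infty)$. Closing $\Gamma$ clockwise by a distant vertical segment gives the residue sum (6). The second formula is the usual Airy integral, since the directions $\pm\pi/4$ lie in the sectors of decay $\pi/6<|\arg u|<\pi/2$.

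For $u\in\Gamma$ and $x\ge-r$,

$$|e^{-xu}|=e^{-x}e^{-x(t-1)}\le e^{-x}e^{rt}.\tag{13}$$

Insert (13) and Lemma 1 into (12). All three bounds then follow from

$$\int_\Gamma e^{-rt}\,|du|\le\int_\Gamma t^4e^{-6t}\,|du|\le2e^{-6}+2\sqrt2\,\frac{4!}{6^5}<1.\qquad\square$$

### 3.4. From operators to determinants

If $|f(x)|\le ae^{-x}$ for $x\ge s$, then $\|[f]_s\|_2\le ae^{-s}/2$. Let $s\ge s_0$, and put

$$D=e^{2r^2-s},\qquad M=D^2e^{1+D^2}.$$

Since $s\ge-r$, we have $M\le C(s_0)e^{-2s}$. Proposition 2, applied to $b$ and to $-b$, gives

$$\|[A_{\pm b}]_s\|_2\le D/2,\qquad\|[\mathrm{Ai}]_s\|_2\le D/2,\qquad\|[A_{\pm b}-\mathrm{Ai}]_s\|_2\le\delta D/2.\tag{14}$$

Hence $K=[A_b]_s[A_{-b}]_s$ and $K'=[\mathrm{Ai}]_s^2$ have trace norm at most $D^2/4$. Their difference

$$K-K'=[A_b-\mathrm{Ai}]_s[A_{-b}]_s+[\mathrm{Ai}]_s[A_{-b}-\mathrm{Ai}]_s$$

has trace norm at most $\delta D^2/2$. By (3), (4) and (8),

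$$|F_{n,p}(s)-F_0(s)|\le\delta M\le C(s_0)\,\delta\,e^{-2s}.$$

This proves Theorem 2, and with it Theorem 1. $\square$

## 4. Related issues and conclusion

### 4.1. The rate $n^{-2/3}$

To first order, the errors in $A_b$ and $A_{-b}$ are opposite, and they cancel in the determinant. For identity covariance, a cancellation of this kind and the resulting rate $n^{-2/3}$ are known [5, 4]. The expansion in [4] has a nonzero term of that order, so the exponent cannot be improved in general.

*Proof of Theorem 3.* Let $u\in\Gamma$. By (10) and the bounds $|1\pm b_jv|\ge1/2$,

$$|E_b(u)+E_{-b}(u)|=\bigg|\int_0^u2v^4\sum_j\frac{|b_j|^5}{1-b_j^2v^2}\,dv\bigg|\le\frac85\,\delta^2|u|^5\le10\,\delta^2t^5.$$

Taylor's formula gives $|e^{\beta+E}-e^\beta-Ee^\beta|\le\frac12|E|^2\max(|e^\beta|,|e^{\beta+E}|)$. Apply it with $\beta=u^3/3$ and $E=E_{\pm b}(u)$, and add the two estimates. With (10) and Lemma 1, this yields

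$$\Big|\tfrac12\big(G_b(u)+G_{-b}(u)\big)-e^{u^3/3}\Big|\le7\delta^2t^8e^{2r(r-t)}.$$

Now $\int_\Gamma t^8e^{-6t}|du|\le2e^{-6}+2\sqrt2\cdot8!/6^9<1/2$. So (12) and (13) give

$$\big|\tfrac12\big(A_b(x)+A_{-b}(x)\big)-\mathrm{Ai}(x)\big|\le\delta^2e^{2r^2-x}\qquad\text{for }x\ge-r.$$

Put $S=\frac12[A_b+A_{-b}]_s$ and $T=\frac12[A_b-A_{-b}]_s$. The last estimate and (14) show that

$$\|S\|_2\le D/2,\qquad\|T\|_2\le\delta D/2,\qquad\|S-[\mathrm{Ai}]_s\|_2\le\delta^2D/2.$$

Consider the entire function

$$\Phi(\zeta)=\det\big(I-(S+\zeta T)(S-\zeta T)\big).$$

By (8), $\Phi(1)=F_{n,p}(s)$. As in Section 3.4, $|\Phi(0)-F_0(s)|\le\delta^2M$.

The function $\Phi$ is even, because $\det(I-PQ)=\det(I-QP)$ for Hilbert–Schmidt $P$ and $Q$. On the disc $|\zeta|\le1/\delta$ we have $\|S\pm\zeta T\|_2\le D$, so $|\Phi-1|\le M$ there by (4). Thus $\Phi-\Phi(0)$ vanishes to second order at $0$ and is bounded by $2M$ on this disc. The Schwarz lemma gives $|\Phi(1)-\Phi(0)|\le2\delta^2M$. Altogether,

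$$|F_{n,p}(s)-F_0(s)|\le3\delta^2M\le3C(s_0)\,\delta^2e^{-2s}.\qquad\square$$

### 4.2. Models covered by the bound

Theorem 2 gives the Tracy–Widom limit whenever $\delta\to0$. No bounds on $\lambda_1$, $\lambda_p$ or the size of $n/p\ge1$ are needed. For example, if $\lambda_1$ has multiplicity $\nu$, then $\tau^3\ge\nu\rho_1^3$, so $\delta\le\nu^{-1/3}$. The limit therefore holds as soon as $\nu\to\infty$, however slowly and whatever the rest of the spectrum is. Theorem 3 then gives an error of order $\nu^{-2/3}$.

The condition $n\ge p$ was used only for Proposition 1 and for the inequality $\rho_1\ge1$. Onatski [14, Proposition 1] proved the determinantal formula for $n<p$. Hence Theorems 2 and 3 also hold in that case, with $\delta=\max(1,\rho_1)/\tau$.

We have made no attempt to optimize $C(s_0)$, which is far too large for numerical use.

## Appendix: Proof of Proposition 1

The argument is a condensed form of the one in [2]. Suppose first that the numbers $\pi_k=1/\lambda_k$ are distinct. The unordered eigenvalues of $X^*X$ then have a density on $(0,\infty)^p$ proportional to

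$$\det\big(e^{-\pi_kx_j}\big)_{j,k=1}^p\,\det\big(x_j^{\,n-k}\big)_{j,k=1}^p.\tag{15}$$

This is the classical complex Wishart eigenvalue density [8], with its unitary integral evaluated by the Harish-Chandra–Itzykson–Zuber formula; see [2, Section 2.1].

Let $a_k=-\operatorname{Res}_{z=\pi_k}R(z)$ and $\psi_k(x)=e^{-(\pi_k-q)x}$, so that $H=\sum_ka_k\psi_k$. The kernel of $[H]_y[J]_y$ is then $\sum_k\psi_k(y+x)\phi_k(y+x')$, where

$$\phi_k(x)=a_k\int_0^\infty\psi_k(v)J(x+v)\,dv=\frac{a_k}{2\pi i}\oint_{|w|=q/2}\frac{e^{x(w-q)}}{R(w)(\pi_k-w)}\,dw.$$

The function $1/(R(w)(\pi_k-w))$ is $w^{-n}$ times a polynomial of degree $p-1$. Hence $e^{qx}\phi_k(x)$ is a linear combination of $x^{n-1},\dots,x^{n-p}$. Furthermore,

$$\int_0^\infty\phi_k\psi_l\,dx=\frac{a_k}{2\pi i}\oint_{|w|=q/2}\frac{dw}{R(w)(\pi_k-w)(\pi_l-w)}=\mathbf 1_{k=l}.\tag{16}$$

To see the last equality, note that the integrand is $O(w^{-2})$ at infinity. If $k\ne l$, it has no pole outside the circle. If $k=l$, its only pole there is $\pi_k$, with residue $-1/a_k$.

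The finite-rank determinant formula, (16) and Andréief's identity now give

$$\begin{aligned}\det(I-[H]_y[J]_y)&=\det\Big(\mathbf 1_{k=l}-\int_y^\infty\phi_k\psi_l\Big)=\det\Big(\int_0^y\phi_k\psi_l\Big)\\&=\frac1{p!}\int_{[0,y]^p}\det\big(\phi_k(x_j)\big)\det\big(\psi_k(x_j)\big)\,dx.\end{aligned}$$

The last integrand is a constant multiple of (15), and by (16) the expression equals $1$ at $y=\infty$. It is therefore $P(l_1\le y)$.

Repeated eigenvalues are handled by continuity. The probability is continuous in $\Sigma_p$, because $l_1$ has no atoms. For nearby covariances, $H$ and $J$ are integrals over fixed closed contours in $\{\Re z>q\}$ and $\{\Re z<q\}$, respectively. Thus $[H]_y$ and $[J]_y$ vary continuously in Hilbert–Schmidt norm, and the determinant is continuous by (4). $\square$
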